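\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\lap}{\Delta}
\newcommand{\pd}{\partial}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\bD}{\mathbf D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Interaction Morawetz for mNLS with critical decay]{Interaction Morawetz estimate for the magnetic Schr\"odinger equation with critical decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
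We prove the interaction Morawetz estimate for the defocusing magnetic Schr\"odinger equation in all dimensions $n\geq2$, for fields with the scaling critical decay $|dA|\lesssim|x|^{-2}$, $|\nabla A_0|\lesssim|x|^{-3}$ whose trapping components satisfy $|x|^4|B_\tau|^2+2|x|^3\pd_rA_0\leq(n-2)^2$. The constant $(n-2)^2$ is optimal, and for $n\geq3$ so is the decay of $dA$. As an application, finite energy solutions of the cubic equation on $\R^3$ scatter in every Sobolev norm below the energy norm.
\end{abstract}
\maketitle

\section{Introduction}

This article is concerned with the conditions on an electromagnetic field under which the interaction Morawetz estimate holds. For the defocusing NLS without potentials the estimate is
\[
\big\||\nabla|^{-\frac{n-3}2}(|u|^2)\big\|^2_{L^2([0,T]\times\R^n)}\lesssim\norm{u(0)}_2^2\,\sup_{[0,T]}\norm{u(t)}^2_{\dot H^{1/2}} .
\]
It was discovered for $n=3$ in \cite{CKSTT}. For $n\geq4$ see \cite{TVZ}, and for $n\leq2$ see \cite{CGT,PV09}.

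We consider the magnetic equation
\begin{equation}\tag{mNLS}
iD_tu+\lap_Au=g(|u|^2)u,\qquad u(0)=u_0,
\end{equation}
where $A_0,A_1,\dots,A_n\in C^1(\R^n\setminus\{0\})$ are real and independent of time, and
\[
D_t=\pd_t+iA_0,\qquad D_j=\pd_j+iA_j,\qquad \nabla_A=(D_1,\dots,D_n),\qquad\lap_A=D_jD_j .
\]
Repeated indices are summed. The function $g:[0,\infty)\to[0,\infty)$ is continuous and nondecreasing, so the linear equation and all defocusing powers are included. We write $H=-\lap_A+A_0$. The magnetic field $dA$ and its trapping component $B_\tau$ are given by
\[
F_{jk}=\pd_jA_k-\pd_kA_j,\qquad (B_\tau)_k=\frac{x_j}{|x|}F_{jk}.
\]

Colliander, Czubak and Lee \cite[Theorem 1.1]{CCL} proved the magnetic interaction Morawetz estimate for $n\geq3$ under two groups of hypotheses. The first is the smallness condition of Fanelli and Vega \cite{FV}. For $n\geq4$ it reads
\begin{equation}\label{FV4}
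\big\||x|^2B_\tau\big\|_\infty^2+2\big\||x|^3(\pd_rA_0)_+\big\|_\infty<\tfrac23(n-1)(n-3),
\end{equation}
and for $n=3$ it is a condition integrated in $|x|$. The second consists of summability conditions on the full field, which admit $|dA|\sim|x|^{-2-\delta}$ at infinity but not $|dA|\sim|x|^{-2}$. Our main result reaches the critical decay and the optimal constant, and includes the plane.

\begin{thm}\label{thm1}
Let $n\geq2$. Suppose that
\begin{gather}
|x|^2|dA|+|x|^3|\nabla A_0|\quad\text{is bounded},\label{decay0}\\
|x|^4|B_\tau|^2+2|x|^3\pd_rA_0\leq(n-2)^2,\label{rep0}
\end{gather}
or, more generally, that $(A_0,A)$ satisfy \eqref{decay} and \eqref{rep} below. Then every solution of mNLS on $[0,T]$ satisfies
\begin{equation}\label{im}
\big\||\nabla|^{-\frac{n-3}2}(|u|^2)\big\|^2_{L^2([0,T]\times\R^n)}\leq C\norm{u_0}_2^2\,\sup_{[0,T]}\norm{(-\lap_A)^{\frac14}u(t)}_2^2 .
\end{equation}
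The constant depends only on $n$ and on the constants in the hypotheses. In particular it is independent of $T$ and $g$.
\end{thm}

Solutions are defined in Section \ref{solutions}. The general conditions \eqref{decay} and \eqref{rep} contain those of \cite{CCL} in every dimension (Remark \ref{compare}). They also allow long range repulsive electric potentials. In the plane they allow Aharonov--Bohm potentials of any flux, and weak compactly supported fields of nonzero flux.

The next theorem shows that \eqref{decay0} and \eqref{rep0} are sharp.

\begin{thm}\label{thm2}
Let $\delta>0$. In each of the following cases there are smooth potentials, bounded with all their derivatives, for which $H\geq0$ and \eqref{im} fails, both for the linear equation and for the defocusing cubic equation.
\begin{enumerate}
\item[(a)] $n\geq3$, $A_0=0$, and, for any prescribed function $\omega\geq0$ with $\omega(r)\to\infty$ as $r\to\infty$,
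\[
|dA|\leq\frac{\omega(|x|)}{|x|^2},\qquad |x|^2|B_\tau|\leq\delta,\qquad\int_0^\infty r^3\sup_{|x|=r}|B_\tau|^2\,dr\leq\delta .
\]
\item[(b)] $n\geq2$, $A=0$, \eqref{decay0} holds, and $2|x|^3\pd_rA_0\leq(n-2)^2+\delta$.
\end{enumerate}
\end{thm}

By (a), the smallness condition of \cite{FV} does not by itself imply \eqref{im}. As an application of Theorem \ref{thm1} we obtain scattering without any use of Strichartz estimates. Here $H^1_A$ is the magnetic energy space defined in Section \ref{prelim}.

\begin{thm}\label{thm3}
Let $n=3$ and $g(|u|^2)=|u|^2$. Assume \eqref{decay0} and \eqref{rep0}, that $A_0\to0$ at infinity, and that $\sup 2|x|^3\pd_rA_0<1$. Every $u_0\in H^1_A$ gives rise to a solution on $[0,\infty)$ which is bounded in $H^1_A$. For every such solution there is $u_+\in H^1_A$ with
\[
\lim_{t\to\infty}\big\|(1+H)^{\frac s2}\big(u(t)-e^{-itH}u_+\big)\big\|_2=0,\qquad0\leq s<1 .
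\]
\end{thm}

\begin{remark}
The example in Theorem \ref{thm2}(b) is electric. Our results do not decide whether any restriction on the size of $B_\tau$ is needed when $A_0=0$ and \eqref{decay0} holds. Theorem \ref{thm3} asserts neither uniqueness nor convergence for $s=1$; both are proved in \cite{CCL} under stronger hypotheses.
\end{remark}

After \cite{CCL}, Cassano and D'Ancona \cite{CD} extended \eqref{im} to variable metrics and exterior domains, for $n\geq3$ and small fields decaying like $|x|^{-2-\delta}$. A damped equation with a compactly supported field is treated in \cite{FMSWZ}. For $A=0$ and $A_0=a|x|^{-2}$, Zhang and Zheng \cite{ZZ} proved \eqref{im} when $n\geq3$ and $a>\frac14-\frac{(n-2)^2}4$, whereas \eqref{rep0} only asks for $a\geq-\frac{(n-2)^2}4$. Repulsive inverse power potentials are considered in \cite{MZZ,Dinh}. For the Aharonov--Bohm potential the estimate was known for radial solutions, see the discussion in \cite{GZZ}; the recent scattering result \cite{FGLV} uses weighted data and a lens transform.

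In \cite{CCL} the contribution of the field to the interaction identity is estimated by the mass of one particle times a smoothing norm of the other. At critical decay this loses a logarithm, and near the constant in \eqref{rep0} the one particle Morawetz estimate is no longer available. We therefore work with both particles throughout.

First we cut off the weight $|x-y|$ to the cone $|x|\sim|y|$. Absorbing the errors of such a cutoff by angular derivatives is an idea of Hassell, Tao and Wunsch \cite{HTW}. Next we control these errors by the Morawetz identity on $\R^{2n}$ with the weight $(|x|^2+|y|^2)^{1/2}$, which Planchon and Vega \cite{PV12} used outside a planar obstacle. We show that its positivity reduces to an uncertainty inequality for one particle, and this is the source of the constant $(n-2)^2$. One term remains, in which the magnetic field multiplies the radial current. To bound it, we show that the mass and the mean expansion rate at distance $R$ from the origin solve a pressureless Euler system in $(t,R)$, up to errors already controlled, and we construct an entropy for that system.

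Section \ref{prelim} contains the conditions on the potentials and some preliminary estimates. The conservation laws and the virial identity are in Section \ref{laws}. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{interaction}, \ref{optimal} and \ref{app}, respectively.

\section{Preliminaries}\label{prelim}

No gauge condition is imposed. We let $|dA|$ be the operator norm of $(F_{jk})$, and put
\[
D_r=\frac x{|x|}\cdot\nabla_A,\qquad\nabla_A^\tau=\nabla_A-\frac x{|x|}D_r,\qquad C_R=\{R\leq|x|\leq2R\}.
\]
We use the identities
\begin{equation}\label{ident}
\pd_j(u\bar v)=(D_ju)\bar v+u\overline{D_jv},\qquad[D_j,D_k]=iF_{jk}.
\end{equation}
The space $H^1_A$ is the completion of $C_c^\infty(\R^n\setminus\{0\})$ in the norm $\norm v_2+\norm{\nabla_Av}_2$, and $-\lap_A$ is the self-adjoint operator with this form domain. The diamagnetic inequality $|\nabla|v||\leq|\nabla_Av|$ gives $|v|\in H^1(\R^n)$. By the inequalities of Hardy and Sobolev, for all $n\geq2$,
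\begin{equation}\label{hardy}
\int_{|x|<\frac12}\frac{|v|^2\,dx}{|x|^2\log^2|x|}+\int\frac{|v|^2\,dx}{|x|^{3/2}}+\big\|\nabla|v|^2\big\|_{\frac{2n}{2n-1}}+\Big\|\frac{|v|^2}{|x|}\Big\|_{\frac{2n}{2n-1}}\lesssim\norm v^2_{H^1_A}.
\end{equation}
Near the origin we use smooth cutoffs $\chi_\delta$, functions of $\log|x|/\log\delta$, which vanish for $|x|\leq\delta^2$, equal $1$ for $|x|\geq\delta$, and satisfy
\begin{equation}\label{cutoff}
|\nabla^k\chi_\delta|\lesssim|x|^{-k}\big|\log|x|\big|^{-1},\qquad k=1,2 .
\end{equation}

\subsection{Conditions on the gauge potentials}

\subsubsection{Decay}
We assume that there is $\Lambda\geq1$ such that
\begin{equation}\label{decay}
\sup_{R>0}\int_R^{2R}r\sup_{|x|=r}\Omega\;dr\leq\Lambda,\qquad\text{where}\quad\Omega=|x|^2|dA|^2+|x|\big(|\nabla A_0|-\Lambda(\pd_rA_0)_-\big)_+ .
\end{equation}
This follows from \eqref{decay0}. It places no restriction on a radial nonincreasing $A_0$. With $W=|x|(\pd_rA_0)_-$ we have
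\begin{equation}\label{OW}
|x|(\pd_rA_0)_+\leq\Omega,\qquad|x||\nabla A_0|\leq\Omega+\Lambda W .
\end{equation}

\subsubsection{Repulsivity}
Define
\begin{gather*}
q[v]=|\nabla_A^\tau v|^2-|x|B_\tau\cdot\im(\bar v\nabla_Av)-\tfrac12|x|\pd_rA_0|v|^2,\\
Q(v)=\int\big(|D_rv|^2+q[v]\big)dx,\qquad L(v)=\int\Big(|x|^2q[v]+\frac{(n-2)^2}4|v|^2\Big)dx .
\end{gather*}
Up to a constant factor, $Q$ is the form in the magnetic virial identity of \cite{FV} with weight $|x|^2$. We assume that there is $\epsilon_0>0$ such that, for all $v\in C_c^\infty(\R^n\setminus\{0\})$,
\begin{equation}\label{rep}
Q(v)\geq0,\qquad(1-\epsilon_0)\norm{xv}_2^2\,Q(v)+\norm v_2^2\,L(v)\geq\big(\tfrac58+\epsilon_0\big)\norm v_2^4 .
\end{equation}

\begin{lem}\label{suff}
Let $V=|x|^4|B_\tau|^2+2|x|^3\pd_rA_0$. Then \eqref{rep} holds with $\epsilon_0=\frac18$ in each of the following cases.
\begin{enumerate}
\item[(i)] $n\geq2$ and $V\leq(n-2)^2$, which is \eqref{rep0}.
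\item[(ii)] $n=3$ and $\int_0^\infty\sup_{|x|=r}V_+\,\frac{dr}r\leq1$.
\item[(iii)] $n=2$, $A_0=0$ and $A=\lambda\tilde A$, where $\tilde A\in C^1(\R^2)$, $d\tilde A$ has compact support and nonzero integral, and $|\lambda|$ is small enough.
\end{enumerate}
\end{lem}

\begin{proof}
Since $B_\tau$ is orthogonal to $x$, completing the square gives
\begin{equation}\label{square}
q[v]=\big|\nabla_A^\tau v-\tfrac i2|x|B_\tau v\big|^2-\frac V{4|x|^2}|v|^2 .
\end{equation}
We also use
\begin{equation}\label{heis}
\re\int|x|\,\bar vD_rv\,dx=-\frac n2\norm v_2^2 .
\end{equation}

(i) By \eqref{square}, $L(v)\geq0$ and
\[
Q(v)\geq\int\Big(|D_rv|^2-\frac{(n-2)^2}{4|x|^2}|v|^2\Big)dx=\Big\|D_rv+\frac{n-2}{2|x|}v\Big\|_2^2 .
\]
By \eqref{heis}, the inner product of $D_rv+\frac{n-2}{2|x|}v$ with $|x|v$ has real part $-\norm v_2^2$. Hence $\norm{xv}_2^2Q(v)\geq\norm v_2^4$, and \eqref{rep} follows.

(ii) Let $\Phi(r)=\int_{|x|=r}|v|^2d\sigma$. Integrating along rays from infinity we find
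\[
\Phi(r)\leq r\norm{D_rv}_2^2,\qquad r\Phi(r)\leq2\norm{xv}_2\norm{D_rv}_2 .
\]
By \eqref{square}, $Q(v)\geq\frac34\norm{D_rv}_2^2$ and $L(v)\geq\frac14\norm v_2^2-\frac12\norm{xv}_2\norm{D_rv}_2$. Take $\norm v_2=1$. Then $s=\norm{xv}_2\norm{D_rv}_2\geq\frac32$ by \eqref{heis}, and for such $s$ we have $\frac{21}{32}s^2-\frac s2+\frac14>\frac34$.

(iii) By scaling we may assume that $dA$ is supported in the unit disc. Let $\alpha=\frac1{2\pi}\int dA$, with $0<|\alpha|\leq\frac12$. On circles of radius $r\geq1$ we have $\int|\nabla^\tau_Av|^2\geq\alpha^2r^{-2}\int|v|^2$, as in \cite{LW}. Thus
\[
\int_{|x|>1}|\nabla_Av|^2dx\geq-|\alpha|\int_{|x|>1}\frac{\pd_r|v|^2}{|x|}\,dx=|\alpha|\int_{|x|=1}|v|^2d\sigma .
\]
Poincar\'e's inequality for $|v|$ now gives $\int_{|x|<1}|v|^2\lesssim|\lambda|^{-1}\norm{\nabla_Av}_2^2$. It follows that $Q(v)\geq(1-C|\lambda|^{1/2})\norm{\nabla_Av}_2^2$. Also $L(v)\geq-C\lambda^2\norm v_2^2$ by \eqref{square}, and $\norm{xv}_2\norm{\nabla_Av}_2\geq\norm v_2^2$ by \eqref{heis}. This proves \eqref{rep} for small $|\lambda|$.
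\end{proof}

\begin{remark}\label{compare}
For $n\geq4$, \eqref{FV4} implies (i). For $n=3$ the smallness condition in \cite{CCL,FV} is that, for some $M>0$,
\[
\frac{(M+\frac12)^2}M\int_0^\infty r^3\sup_{|x|=r}|B_\tau|^2dr+(2M+1)\int_0^\infty r^2\sup_{|x|=r}(\pd_rA_0)_+\,dr<\frac12,
\]
and this implies (ii). It is further assumed in \cite{CCL} that $\sum_j2^j\sup_{C_{2^j}}|dA|^{2-2b}<\infty$ for some $0<b<1$, and that $\sup_{|x|=r}(|dA|^{2b}+|\nabla A_0|)$ is $O(r^{-3})$ if $n\geq4$, or is integrable against $r^2dr$ if $n=3$. Writing $|dA|^2=|dA|^{2-2b}|dA|^{2b}$, we obtain \eqref{decay} in both cases.
\end{remark}

In the rest of this section and in Sections \ref{laws} and \ref{interaction} we assume \eqref{decay} and \eqref{rep}. Implicit constants may depend on $n$, $\Lambda$ and $\epsilon_0$.

\subsection{Solutions}\label{solutions}
Let $\cE$ be the space of $v\in H^1_A$ for which $\int(|x|^2|dA|^2+|x||\nabla A_0|)|v|^2dx$ is finite, with the natural norm. By Hardy's inequality and Lemma \ref{trace} below, $\cE=H^1_A$ when $n\geq3$ and either \eqref{decay0} or the hypotheses of \cite{CCL} hold. Using \eqref{hardy}, \eqref{cutoff}, a cutoff at infinity and mollification, we extend \eqref{rep} to all $v$ with $\langle x\rangle v\in\cE$.

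A \emph{solution} of mNLS on $[0,T]$ is a function $u\in C([0,T];L^2)\cap L^\infty([0,T];\cE)$ such that
\begin{equation}\label{class}
g(|u|^2)|u|^2\in L^1([0,T]\times\R^n),\qquad g(|u|^2)u\in L^1\big([0,T];L^2_{loc}(\R^n\setminus\{0\})\big),
\end{equation}
and such that the equation holds in the sense of distributions for $x\neq0$. By Sobolev embedding, \eqref{class} is automatic for all powers if $n=2$, and for the cubic equation if $n=3$.

\subsection{Other estimates used}

\begin{lem}\label{trace}
For $R>0$ and real $w\in H^1(C_R)$,
\[
\int_{C_R}\Omega w^2dx\lesssim\int_{C_R}\Big(\frac{|w||\nabla w|}{|x|}+\frac{w^2}{|x|^2}\Big)dx .
\]
\end{lem}

\begin{proof}
The function $\Phi(r)=\int_{\mathbb S^{n-1}}w(r\theta)^2d\theta$ is bounded on $[R,2R]$ by $\int_R^{2R}(R^{-1}\Phi+|\Phi'|)\,dr$. By \eqref{decay}, the left side is at most $\Lambda(2R)^{n-2}\sup\Phi$.
\end{proof}

For $n\geq3$ the next bound is usually obtained from Hardy's inequality by interpolation, see \cite{CKSTT,FV}. The harmonic extension gives a proof which also works in the plane.

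\begin{lem}\label{half}
Let $y\in\R^n$, and let $X$ be a real $C^1$ vector field on $\R^n\setminus\{y\}$ with $|X|+|x-y||\nabla X|\leq1$. Then for $v\in H^1_A$,
\[
\Big|\int X\cdot\im(\bar v\nabla_Av)\,dx\Big|\leq C_n\norm{(-\lap_A)^{\frac14}v}_2^2 .
\]
\end{lem}

\begin{proof}
Let $w(s)=e^{-s\sqrt{-\lap_A}}v$. By the spectral theorem,
\[
\int_0^\infty\big(\norm{\pd_sw}_2^2+\norm{\nabla_Aw}_2^2\big)ds=\norm{(-\lap_A)^{\frac14}v}_2^2 .
\]
Hardy's inequality in dimension $n+1\geq3$, applied to the even extension of $|w|$, bounds $\int_0^\infty\!\int(|x-y|+s)^{-2}|w|^2\,dx\,ds$ by a multiple of the same quantity. Put $Y=\frac{|x-y|}{|x-y|+s}X$, so that $|Y|\leq1$ and $|\nabla_{x,s}Y|\lesssim(|x-y|+s)^{-1}$. Integration by parts gives
\[
\frac d{ds}\int Y\cdot\im(\bar w\nabla_Aw)=\int\Big(\pd_sY\cdot\im(\bar w\nabla_Aw)+2Y\cdot\im(\overline{\pd_sw}\,\nabla_Aw)-\dv Y\,\im(\bar w\pd_sw)\Big).
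\]
Integrate over $0<s<\infty$ and apply the Cauchy--Schwarz inequality. There is no contribution from infinity, because $\norm{w}_2\leq\norm v_2$ and $\norm{\nabla_Aw}_2\to0$.
\end{proof}

\section{Local Conservation Laws and Virial Identity}\label{laws}

Let $u$ be a solution. We write
\[
\rho=|u|^2,\qquad J=\im(\bar u\nabla_Au),\qquad f_j=2F_{kj}J_k-\rho\,\pd_jA_0,\qquad G(\rho)=\rho g(\rho)-\int_0^\rho g .
\]
Thus $f$ is the Lorentz force density. Note that $0\leq G(\rho)\leq\rho g(\rho)$, that $|x|f$ is bounded in $L^1_x$, and that
\begin{equation}\label{qf}
q[u]=|\nabla_A^\tau u|^2+\tfrac12\,x\cdot f .
\end{equation}

\subsection{Local conservation laws}
The following identities are those of \cite[Section 3]{CCL}. We justify them in our class of solutions.

\begin{lem}\label{local}
Let the function $\varphi$ and the vector field $X$ be real, smooth, and bounded on $\R^n$ with all their derivatives, and let $X(0)=0$. Then $\int\varphi\rho$ and $\int X\cdot J$ are absolutely continuous on $[0,T]$, and
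\begin{align}
\frac d{dt}\int\varphi\rho&=2\int\nabla\varphi\cdot J,\label{mass}\\
\frac d{dt}\int X\cdot J&=\int\Big(2\pd_kX_j\re(D_ju\overline{D_ku})-\tfrac12\rho\,\lap\dv X+G(\rho)\dv X+X\cdot f\Big).\label{mom}
\end{align}
In particular $\norm{u(t)}_2=\norm{u_0}_2$.
\end{lem}

\begin{proof}
For smooth $u$ and smooth potentials put $N=iD_tu+\lap_Au$. By \eqref{ident},
\begin{gather*}
\pd_t\rho+2\dv J=2\im(\bar uN),\\
\pd_tJ_j+2\pd_k\re(D_ju\overline{D_ku})-\tfrac12\pd_j\lap\rho=f_j+2\re(\bar ND_ju)-\pd_j\re(\bar uN).
\end{gather*}
Apply this to mollifications of $u$ and of the potentials, on compact sets away from $x=0$. The lower order terms of $H$ map $H^1_{loc}$ to $L^2_{loc}$, so the corresponding $N$ converge to $g(\rho)u$ in $L^1_tL^2_{loc}$, and we can pass to the limit. In the limit $\im(\bar uN)=0$, and the last two terms equal $g(\rho)\pd_j\rho-\pd_j(\rho g(\rho))=-\pd_jG(\rho)$. Here the chain rule is justified by truncating $g$, since $g(\rho)\nabla\rho$ is locally integrable. This proves the lemma for $\varphi$ and $X$ with compact support in $\R^n\setminus\{0\}$. A cutoff at infinity is removed by dominated convergence.

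Now use the test functions $\chi_\delta\varphi$ and $\chi_\delta X$, writing the second term in \eqref{mom} as $\frac12\nabla\rho\cdot\nabla\dv X$. Since $|X|\leq C|x|$, \eqref{cutoff} bounds the terms containing a derivative of $\chi_\delta$ by a multiple of
\[
\int_{|x|\leq\delta}\Big(|\nabla_Au|^2+G(\rho)+\frac{\rho}{|x|^2\log^2|x|}\Big)dx .
\]
This tends to $0$ in $L^1([0,T])$ by \eqref{hardy} and \eqref{class}. The other terms converge by dominated convergence. Finally, $u$ is strongly continuous in $L^2$ and weakly continuous in $H^1_A$, so the two integrals are continuous in $t$.
\end{proof}

\subsection{Virial identity for two particles}
As in \cite{CGT} we consider a tensor product. For $z=(x,y)\in\R^{2n}$ let
\[
U(z)=u(x)u(y),\qquad\bD U=\big(\nabla_Au(x)\,u(y),\;u(x)\,\nabla_Au(y)\big),
\]
and let $\bD^\tau U$ be the component of $\bD U$ orthogonal to $z$. By Lagrange's identity,
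\begin{equation}\label{tang}
|\bD^\tau U|^2=|\nabla_A^\tau u(x)|^2\rho(y)+\rho(x)|\nabla_A^\tau u(y)|^2+\frac{\big||y|D_ru(x)\,u(y)-|x|u(x)\,D_ru(y)\big|^2}{|z|^2}.
\end{equation}
Double integrals are taken with respect to $dx\,dy$.

\begin{lem}\label{virial}
Let $a$ be real and smooth on $\R^{2n}\setminus\{0\}$, homogeneous of degree one, and symmetric in $x$ and $y$, with $\nabla_xa(0,y)=0$. Then $M_a=2\iint\nabla_xa\cdot J(x)\rho(y)$ is absolutely continuous, and
\begin{equation}\label{vir}
M_a'=\iint\Big(2\nabla_z^2a(\bD U,\overline{\bD U})-\tfrac12|U|^2\lap_z^2a+2\big(G(\rho(x))\lap_xa+\nabla_xa\cdot f(x)\big)\rho(y)\Big).
\end{equation}
\end{lem}

\begin{proof}
First multiply $a$ by a smooth radial function of $z/\delta$ which vanishes near $0$ and equals $1$ near infinity. Then $X(t,x)=\int\nabla_xa(x,y)\rho(t,y)\,dy$ satisfies the hypotheses of Lemma \ref{local}. By \eqref{mass}, it is Lipschitz in $t$ together with all its $x$ derivatives, and $\pd_tX_j=2\int\pd_{x_j}\pd_{y_k}a\,J_k(y)\,dy$. Hence $M_a'$ is twice the right side of \eqref{mom}, plus $4\iint\pd_{x_j}\pd_{y_k}a\,J_j(x)J_k(y)$. The mixed part of the Hessian term in \eqref{vir} is
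\[
4\iint\pd_{x_j}\pd_{y_k}a\,\Big(J_j(x)J_k(y)+\tfrac14\pd_j\rho(x)\pd_k\rho(y)\Big),
\]
and its second summand cancels the mixed part $-\iint|U|^2\lap_x\lap_ya$ of the bilaplacian term. By symmetry we obtain \eqref{vir} for the truncated weight.

The truncated weights satisfy $|\nabla^ka|\leq C|z|^{1-k}$ and $|\nabla_xa|\leq C|x|/|z|$ uniformly in $\delta$. So the integrand is dominated by a multiple of
\[
|z|^{-1}\Big(|\bD U|^2+\big(G(\rho)+|x||f|\big)(x)\,\rho(y)\Big)+|z|^{-3}|U|^2,
\]
which is integrable in $(t,z)$ by \eqref{hardy}. Let $\delta\to0$.
\end{proof}

\section{Interaction Morawetz Estimates}\label{interaction}

We may assume $u_0\neq0$. Let $\Gamma=\{z:|y|/3\leq|x|\leq3|y|\}$, and put
\begin{align*}
\cB&=\norm{u_0}_2^2\,\sup_{[0,T]}\norm{(-\lap_A)^{\frac14}u(t)}_2^2,\\
\cD(t)&=\iint\Big(\frac{|x|^2|y|^2}{|z|^5}\big(|\bD^\tau U|^2+W(x)|U|^2\big)+\frac{|U|^2}{|z|^3}+\frac{G(\rho(x))\rho(y)}{|z|}\Big),\\
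\cF(t)&=\iint_\Gamma|f(x)|\rho(y).
\end{align*}
We deduce Theorem \ref{thm1} from the next two estimates, which are proved afterwards.

\begin{prop}\label{propD}
$\int_0^T\cD(t)\,dt\lesssim\cB$.
\end{prop}

\begin{prop}\label{propF}
$\int_0^T\cF(t)\,dt\lesssim\cB$.
\end{prop}

\subsection{Proof of Theorem \ref{thm1} using a weight supported in a cone}
Choose a smooth function $0\leq\chi\leq1$ on $\R^{2n}\setminus\{0\}$ which is symmetric, homogeneous of degree zero, supported in $\Gamma$, and equal to $1$ for $|y|/2\leq|x|\leq2|y|$. For $0<\epsilon\leq1$ we apply Lemma \ref{virial} with
\[
a=\chi h_\epsilon,\qquad h_\epsilon=\big(|x-y|^2+\epsilon^2|x+y|^2\big)^{\frac12}.
\]
The function $h_\epsilon$ is convex, $|\nabla^kh_\epsilon|\lesssim h_\epsilon^{1-k}$, and $h_\epsilon\geq\max(|x-y|,\epsilon|z|)$. All bounds below are uniform in $\epsilon$.

We have $|\nabla a|\lesssim1_\Gamma$ and $|\nabla^2a|\lesssim|x-y|^{-1}$. Lemma \ref{half}, applied for each $y$, gives $|M_a|\lesssim\cB$. Next, write $\nabla^2a=\chi\nabla^2h_\epsilon+E$. The symmetric matrix $E$ satisfies $|E|\lesssim|z|^{-1}1_\Gamma$. Also $Ez=0$, because $a$ and $h_\epsilon$ are homogeneous of degree one. Therefore
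\[
\nabla^2a(\bD U,\overline{\bD U})\geq-C\,1_\Gamma\frac{|\bD^\tau U|^2}{|z|},\qquad\lap_xa\geq-\frac C{|z|}.
\]
Integrating \eqref{vir} and using the two propositions, we obtain
\begin{equation}\label{bilap}
-\int_0^T\!\!\iint|U|^2\lap_z^2a\;dt\leq C\cB+C\int_0^T(\cD+\cF)\,dt\lesssim\cB .
\end{equation}

It remains to let $\epsilon\to0$. Put $P=\nabla_x+\nabla_y$, so that $\lap_z=P\cdot P-2\nabla_x\cdot\nabla_y$. If $\varphi$ is smooth on $\R^{2n}\setminus\{0\}$ and homogeneous of degree $-1$, then
\begin{equation}\label{ibp}
-\iint|U|^2\lap_z\varphi=2\iint\varphi\,\nabla\rho(x)\cdot\nabla\rho(y)-\iint|U|^2\,P\cdot P\varphi .
\end{equation}
Take $\varphi=\lap_za$. Each derivative $P$ falling on $h_\epsilon$ produces a factor of size $\epsilon/h_\epsilon\leq|z|^{-1}$, and $|x-y|\gtrsim|z|$ on the support of $\nabla\chi$. Hence
\[
|\varphi|\lesssim\frac1{|x-y|},\qquad|P\cdot P\varphi|\lesssim\frac1{|x||y||x-y|}.
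\]
By \eqref{hardy} and the Hardy--Littlewood--Sobolev inequality, dominated convergence applies to the right side of \eqref{ibp}, also after integration in $t$. Off the diagonal, $\varphi$ converges with its derivatives to
\[
\frac{2(n-1)}{|x-y|}-\lap_z\psi,\qquad\psi=(1-\chi)|x-y| .
\]
The first term is annihilated by $P$. The function $\psi$ is smooth on $\R^{2n}\setminus\{0\}$, so \eqref{ibp} applies to $\lap_z\psi$, and $|\lap_z^2\psi|\lesssim|z|^{-3}$. Thus \eqref{bilap} yields
\[
4(n-1)\int_0^T\!\!\iint\frac{\nabla\rho(x)\cdot\nabla\rho(y)}{|x-y|}\,dt\leq C\cB+C\int_0^T\!\!\iint\frac{|U|^2}{|z|^3}\,dt\lesssim\cB .
\]
The Fourier transform of $|x|^{-1}$ is a positive multiple of $|\xi|^{1-n}$. So the left side is a positive multiple of the left side of \eqref{im}. \qed

\subsection{Proof of Proposition \ref{propD}: the radial weight}
We apply Lemma \ref{virial} with $a=|z|$. Again $|M_a|\lesssim\cB$ by Lemma \ref{half}. We have
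\[
\lap_x|z|\geq\frac{n-1}{|z|},\qquad-\lap_z^2|z|=\frac{(2n-1)(2n-3)}{|z|^3},\qquad\frac1{|z|^3}=\frac2{\sqrt\pi}\int_0^\infty s^{\frac12}e^{-s|z|^2}ds .
\]
Therefore
\begin{equation}\label{radial}
M_a'\geq\frac4{\sqrt\pi}\int_0^\infty s^{\frac12}I(s)\,ds+2(n-1)\iint\frac{G(\rho(x))\rho(y)}{|z|},
\end{equation}
where
\[
I(s)=\iint e^{-s|z|^2}\Big(|z|^2|\bD^\tau U|^2+|z|^2\,x\cdot f(x)\,\rho(y)+\frac{(2n-1)(2n-3)}4|U|^2\Big).
\]

Fix $t$ and $s$. Let $v=e^{-(s+i\gamma)|x|^2/2}u$, with $\gamma\in\R$ chosen so that $\im\int|x|\bar vD_rv=0$. By \eqref{heis}, $\int|x|\bar vD_rv=-\frac n2\norm v_2^2$. Since $v(x)v(y)$ is $U$ times a function of $|z|$, we have
\begin{equation}\label{gauss}
|\bD^\tau(v\otimes v)|^2=e^{-s|z|^2}|\bD^\tau U|^2,\qquad q[v]=e^{-s|x|^2}q[u].
\end{equation}
Using \eqref{qf}, \eqref{tang} and symmetry, we compute
\begin{align*}
I(s)&=2\iint|z|^2q[v](x)|v(y)|^2+2\norm{xv}_2^2\norm{D_rv}_2^2+\Big(\frac{(2n-1)(2n-3)}4-\frac{n^2}2\Big)\norm v_2^4\\
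&=2\Big(\norm{xv}_2^2\,Q(v)+\norm v_2^2\,L(v)-\tfrac58\norm v_2^4\Big).
\end{align*}
By \eqref{rep},
\begin{equation}\label{Ipos}
I(s)\geq2\epsilon_0\big(\norm{xv}_2^2\,Q(v)+\norm v_2^4\big).
\end{equation}
Since $\int s^{1/2}\norm v_2^4\,ds$ is a constant multiple of $\iint|z|^{-3}|U|^2$, integration of \eqref{radial} bounds the last two terms of $\cD$.

For the first term we need coercivity of $Q$ away from the origin. By \eqref{OW}, Lemma \ref{trace} summed over dyadic shells, and the diamagnetic inequality,
\begin{equation}\label{garding}
Q(w)\geq\frac14\int\big(|\nabla_Aw|^2+W|w|^2\big)-C\int\frac{|w|^2}{|x|^2}.
\end{equation}
Let $\vartheta=\arctan(\sqrt s|x|)$ and $\zeta=\sin\vartheta$. Then $\zeta^2=s|x|^2/(1+s|x|^2)$ and $|\nabla\vartheta|^2\leq s$. The IMS localization formula
\[
Q(v\sin\vartheta)+Q(v\cos\vartheta)=Q(v)+\int|\nabla\vartheta|^2|v|^2
\]
and the positivity of $Q$ give $Q(\zeta v)\leq Q(v)+s\norm v_2^2$. So \eqref{garding} with $w=\zeta v$ implies
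\[
\int\zeta^2\big(|\nabla_Av|^2+W|v|^2\big)\lesssim Q(v)+s\norm v_2^2 .
\]
Multiply this by $\int\zeta^2|v|^2\leq s\norm{xv}_2^2$, and use \eqref{gauss} and \eqref{Ipos}. We get
\[
\iint\zeta(x)^2\zeta(y)^2e^{-s|z|^2}\big(|\bD^\tau U|^2+W(x)|U|^2\big)\lesssim sI(s)+s^2\iint|y|^2e^{-s|z|^2}|U|^2 .
\]
Now integrate against $s^{-1/2}ds$. On the left, the range $s\leq|z|^{-2}$ already produces a weight $\gtrsim|x|^2|y|^2|z|^{-5}$. The right side becomes at most $C\int s^{1/2}I(s)\,ds+C\iint|z|^{-3}|U|^2$. Hence $\cD\lesssim M_a'$, and the proposition follows. \qed

\subsection{Proof of Proposition \ref{propF}: the Lorentz force}
The difficulty is that $f$ contains the radial current, whereas $\cD$ contains no derivative in the direction of $z$. For $R>0$ let
\[
\phi_R(x)=\frac{R^4|x|^4}{(R^2+|x|^2)^4},\qquad\text{so that}\quad R\pd_R\phi_R=-x\cdot\nabla\phi_R,\quad|x|^k|\nabla^k\phi_R|\lesssim\phi_R .
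\]
We define the mass $m$, the mean expansion rate $\kappa$ and the excess $e$ at scale $R$ by
\begin{gather*}
m(t,R)=\int\phi_R\,\rho\,dx>0,\qquad\kappa(t,R)=\frac1m\int\phi_R\frac{x\cdot J}{|x|^2}\,dx,\\
e(t,R)=\frac m{R^4}+\int\frac{\phi_R}{|x|^2}\Big(|\nabla_Au-i\kappa xu|^2+\frac\rho{|x|^2}+W\rho+G(\rho)\Big)dx .
\end{gather*}
We also put $K=R^2\kappa$. The functions $m$ and $m\kappa$ are smooth in $R$, and they and their $R$ derivatives are absolutely continuous in $t$ by Lemma \ref{local}. Since $|\nabla|u||\leq|\nabla_Au-i\kappa xu|$ and $m\leq R^4e$, Lemma \ref{trace} gives
\begin{equation}\label{Oe}
\int_{C_R}\Omega\rho\lesssim(me)^{\frac12},\qquad\int\frac{\phi_R}{|x|^2}\,\Omega\rho\lesssim e .
\end{equation}
For the second bound we sum over dyadic shells, on each of which $\phi_R|x|^{-2}$ is comparable to a constant.

\begin{lem}\label{excess}
$\int_0^\infty me\,dR\lesssim\cD$.
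\end{lem}

\begin{proof}
By the definition of $\kappa$, and expanding the squares,
\begin{align*}
m\int\phi_R\Big|\frac{D_ru}{|x|}-i\kappa u\Big|^2={}&\frac12\iint\phi_R(x)\phi_R(y)\frac{\big||y|D_ru(x)\,u(y)-|x|u(x)\,D_ru(y)\big|^2}{|x|^2|y|^2}\\
&+\Big(\re\int\phi_R\frac{\bar uD_ru}{|x|}\Big)^2 .
\end{align*}
The last term equals $\frac14\big(\int\rho\dv(\phi_Rx/|x|^2)\big)^2\lesssim m\int\phi_R\,\rho\,|x|^{-4}$. By \eqref{tang},
\[
me\lesssim\iint\phi_R(x)\phi_R(y)\Big(\frac{|z|^2|\bD^\tau U|^2}{|x|^2|y|^2}+\Big(\frac1{R^4}+\frac1{|x|^4}+\frac{W(x)}{|x|^2}\Big)|U|^2+\frac{G(\rho(x))\rho(y)}{|x|^2}\Big).
\]
Now $\phi_R(x)\phi_R(y)\leq|x|^4|y|^4(R^2+|z|^2)^{-4}$. Also $\phi_R\leq1$ and $\int_0^\infty R^{-4}\phi_R(x)\,dR=C|x|^{-3}$. Hence
\[
\int_0^\infty\phi_R(x)\phi_R(y)\,dR\lesssim\frac{|x|^4|y|^4}{|z|^7},\qquad\int_0^\infty\phi_R(x)\phi_R(y)\frac{dR}{R^4}\lesssim\frac1{|z|^3},
\]
and the lemma follows.
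\end{proof}

\begin{lem}\label{euler}
We have $|mR\pd_R\kappa|\lesssim(me)^{1/2}$, and
\begin{equation}\label{eul}
\pd_tm+2R\pd_R(m\kappa)=0,\qquad m\big(\pd_t\kappa+2\kappa R\pd_R\kappa+2\kappa^2\big)=O(e).
\end{equation}
\end{lem}

\begin{proof}
Write $r=|x|$. The first assertion follows from the Cauchy--Schwarz inequality and
\[
mR\pd_R\kappa=\int R\pd_R\phi_R\;\im\Big(\bar u\Big(\frac{D_ru}r-i\kappa u\Big)\Big).
\]
The first equation in \eqref{eul} is \eqref{mass} with $\varphi=\phi_R$.

For the second equation use \eqref{mom} with $X=\phi_Rx/r^2$, which is smooth and vanishes at $0$. The matrix $\nabla X$ equals $\phi_R/r^2$ on tangential vectors, and $(r\pd_r\phi_R-\phi_R)/r^2$ on radial ones. Since $X$ is radial, the force term involves only the tangential current:
\[
|X\cdot f|=\frac{\phi_R}r\,\big|2B_\tau\cdot J+\rho\,\pd_rA_0\big|\lesssim\frac{\phi_R}{r^2}\big(|\nabla_A^\tau u|^2+(\Omega+W)\rho\big).
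\]
By \eqref{Oe} and the definition of $e$, we conclude that
\[
\pd_t(m\kappa)=-2\int(R\pd_R\phi_R+\phi_R)\frac{|D_ru|^2}{r^2}+O(e).
\]
Substituting
\[
\frac{|D_ru|^2}{r^2}=\Big|\frac{D_ru}r-i\kappa u\Big|^2+2\kappa\frac{x\cdot J}{r^2}-\kappa^2\rho,
\]
we find that the integral equals
\[
2\kappa\big(R\pd_R(m\kappa)+m\kappa\big)-\kappa^2(R\pd_Rm+m)+O(e)=R\pd_R(m\kappa^2)+m\kappa^2+O(e).
\]
Thus $\pd_t(m\kappa)+2R\pd_R(m\kappa^2)+2m\kappa^2=O(e)$. Subtract $\kappa$ times the first equation.
\end{proof}

\begin{lem}\label{entropy}
$\displaystyle\int_0^T\!\!\int_0^\infty R^{-4}m^2|K|^{\frac32}\,dR\,dt\lesssim\cB$.
\end{lem}

\begin{proof}
Let
\[
Z=R^{-2}m^2\,\Theta(K),\qquad\Theta(K)=K(1+K^2)^{-\frac14}.
\]
In terms of $\mathsf D=\pd_t+2\kappa R\pd_R$, the system \eqref{eul} reads $\mathsf Dm=-2mR\pd_R\kappa$ and $\mathsf DK=2\kappa K+O(R^2e/m)$. Also $\mathsf DR^{-2}=-4\kappa R^{-2}$. Since $\Theta'$ is bounded,
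\begin{align*}
\pd_tZ+\pd_R(2R\kappa Z)&=\mathsf DZ+2\kappa Z+2ZR\pd_R\kappa\\
&=-2R^{-4}m^2K(\Theta-K\Theta')-2ZR\pd_R\kappa+O(me).
\end{align*}
Here
\[
K(\Theta-K\Theta')=\tfrac12K^4(1+K^2)^{-\frac54}\geq c|K|^{\frac32}-C .
\]
By Lemma \ref{euler} and $\Theta^2\leq|K|$,
\[
|ZR\pd_R\kappa|\lesssim R^{-2}m|\Theta|(me)^{\frac12}\leq R^{-4}m^2|K|+me .
\]
We absorb $|K|$ into $|K|^{3/2}$ by Young's inequality, and use $R^{-4}m^2\leq me$. This gives
\begin{equation}\label{ent}
\pd_tZ+\pd_R(2R\kappa Z)+cR^{-4}m^2|K|^{\frac32}\leq C\,me .
\end{equation}

Integrate \eqref{ent} over $[0,T]\times[R_1,R_2]$. The right side contributes $O(\cB)$ by Lemma \ref{excess} and Proposition \ref{propD}. The boundary term at $R_2$ can be discarded, as $\kappa Z\geq0$. At $R=R_1$, since $\phi_R^2\lesssim(|x|/R)^{1/2}$,
\[
R\kappa Z\leq R(m\kappa)^2\leq R\,\norm{\nabla_Au}_2^2\int\frac{\phi_R^2\,\rho}{|x|^2}\lesssim R^{\frac12}\norm{\nabla_Au}_2^2\int\frac\rho{|x|^{3/2}},
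\]
which tends to $0$ uniformly in $t$ as $R_1\to0$, by \eqref{hardy}. Finally, Lemma \ref{half} with $y=0$ and a constant multiple of $X=R\phi_Rx/|x|^2$ gives $R|m\kappa|\lesssim\norm{(-\lap_A)^{1/4}u}_2^2$. As $\int_0^\infty m\,dR/R=C\norm{u_0}_2^2$, at each time
\[
\int_0^\infty|Z|\,dR\leq\int_0^\infty m\,R|m\kappa|\,\frac{dR}R\lesssim\cB .
\]
Let $R_1\to0$ and $R_2\to\infty$.
\end{proof}

We can now estimate $\cF$. If $z\in\Gamma$ and $x\in C_R$, then $\phi_R(y)\gtrsim1$. Hence
\[
\cF\lesssim\int_0^\infty\frac mR\int_{C_R}\big(|\nabla A_0|\rho+|dA||u||\nabla_Au|\big)\,dx\,dR .
\]
By \eqref{OW}, \eqref{Oe} and the definition of $e$,
\begin{gather*}
\int_{C_R}|\nabla A_0|\rho\lesssim Re,\qquad\big\||dA|\,u\big\|_{L^2(C_R)}\lesssim R^{-1}(me)^{\frac14},\\
\norm{\nabla_Au}_{L^2(C_R)}\lesssim Re^{\frac12}+R|\kappa|m^{\frac12}.
\end{gather*}
So the integrand in $R$ is bounded by a multiple of
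\[
me+R^{-1}m^{\frac54}e^{\frac34}+\big(R^{-4}m^2|K|^{\frac43}\big)^{\frac34}(me)^{\frac14}\lesssim me+R^{-4}m^2|K|^{\frac32},
\]
where we used $m\leq R^4e$ and $|K|^{4/3}\leq1+|K|^{3/2}$. Proposition \ref{propF} follows from Lemmas \ref{excess} and \ref{entropy} and Proposition \ref{propD}. \qed

\section{Proof of the Optimality of the Conditions, Theorem \ref{thm2}}\label{optimal}

It is enough to treat the linear equation. Indeed, in both examples the potentials are bounded with all their derivatives, and $\cE=H^1$. For an even integer $k>n/2$, $e^{-itH}$ is then a strongly continuous group on the algebra $H^k(\R^n)$. Fix $u_0\in H^k$ and $T$. For small $\lambda>0$, the contraction principle gives a solution $u_\lambda$ of the cubic equation on $[0,T]$ with data $\lambda u_0$, and $\lambda^{-1}u_\lambda\to e^{-itH}u_0$ in $C([0,T];H^k)$ as $\lambda\to0$. Both sides of \eqref{im} are continuous on this space and homogeneous of degree four. So \eqref{im} for the cubic equation implies \eqref{im} for $e^{-itH}u_0$.

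\subsection{The decay of the magnetic field}
We confine a solution to a narrow cone by a field with $B_\tau=0$. Concentration along a ray is also the mechanism behind the counterexamples to Strichartz estimates in \cite{GVV,FG}. The fact that a strong magnetic field acts as a Dirichlet wall goes back to \cite{HH}.

\subsubsection{A field on the sphere}
Let $n\geq3$, let $\eta>0$ be small, and let $\Sigma=\{\theta\in\mathbb S^{n-1}:\theta_1\geq\cos\eta\}$. Put $\alpha=b(\theta_1)\,d\theta_2$, where $b$ is smooth, $b=0$ on $[\cos\eta,1]$, and $b'\neq0$ on $[-1,\cos\eta)$. Then $\alpha=0$ on $\Sigma$, and $d\alpha\neq0$ almost everywhere outside $\Sigma$.

Let $Y_\lambda$ be an $L^2$ normalized ground state of the magnetic Laplacian on $\mathbb S^{n-1}$ with potential $\lambda\alpha$, and let $\mu_\lambda$ be its eigenvalue. A test function supported in $\Sigma$ shows that $\mu_\lambda\lesssim\eta^{-2}$ for all $\lambda>0$. Apply the commutator identity in \eqref{ident} to $Y_\lambda$, pair with $Y_\lambda\,d\alpha$, and integrate by parts. This gives
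\[
\lambda\int|d\alpha|^2|Y_\lambda|^2\leq C_\eta(1+\mu_\lambda).
\]
The functions $|Y_\lambda|$ are bounded in $H^1(\mathbb S^{n-1})$, hence precompact in $L^2$, and every limit as $\lambda\to\infty$ vanishes outside $\Sigma$. We fix $\lambda$ so that $Y=Y_\lambda$ satisfies $\int_\Sigma|Y|^2\geq\frac12$. The Sobolev and H\"older inequalities for $|Y|$ then force $\mu_\lambda>1$ if $\eta$ is small. Thus
\[
1<\nu:=\big(\mu_\lambda+\tfrac14(n-2)^2\big)^{\frac12}\lesssim\eta^{-1}.
\]

\subsubsection{A solution in a thin tube}
Let $A^\eta$ be the pullback of $\lambda\alpha$ under $x\mapsto x/|x|$. Its coefficients are homogeneous of degree $-1$, $x\cdot A^\eta=0$, and its trapping component vanishes. Separation of variables, as in \cite{FFFP}, shows that
\[
w(t,r\theta)=c\,r^{\nu-\frac{n-2}2}(1+2it)^{-\nu-1}e^{-\frac{r^2}{2(1+2it)}}\,Y(\theta)
\]
solves $iw_t+\lap_{A^\eta}w=0$ for $x\neq0$. Choose $c$ so that $\norm{w(t)}_2=1$. Then $\norm{\nabla_{A^\eta}w(0)}_2^2=\nu+1$.

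Under the probability measure $|w(t)|^2dx$, the variable $s=r^2/(1+4t^2)$ is independent of $\theta$, and has mean and variance $\nu+1$. So the mean of $(\sqrt s-\sqrt{\nu+1})^2$ is at most $1$. By Chebyshev's inequality, $w(t)$ has mass at least $\frac38$ in
\[
E_t=\big\{r\theta:\ \theta\in\Sigma,\ |\sqrt s-\sqrt{\nu+1}|\leq2\big\}.
\]
Let $\ell=\eta^{1/2}$. For $0\leq t\leq1$ the set $E_t$ has length $O(1)$ and width $O(\eta\sqrt\nu)=O(\ell)$. It is therefore covered by $O(\ell^{-1})$ disjoint cubes of side $\ell$. Since $|\xi|^{3-n}\gtrsim\ell^{n-3}e^{-\ell^2|\xi|^2}$, every integrable $\rho\geq0$ satisfies
\begin{equation}\label{tube}
\big\||\nabla|^{-\frac{n-3}2}\rho\big\|_2^2\gtrsim\ell^{-3}\iint e^{-\frac{|x-y|^2}{4\ell^2}}\rho(x)\rho(y)\gtrsim\ell^{-2}\Big(\int_{E_t}\rho\Big)^2 .
\end{equation}
The last step is the Cauchy--Schwarz inequality over the cubes.

Let $\zeta_N$ be a radial cutoff supported in $N^{-1}\leq r\leq N$, equal to $1$ for $2N^{-1}\leq r\leq N/2$, with $|\nabla^k\zeta_N|\lesssim r^{-k}$. Because $\nu>1$, the error $(i\pd_t+\lap_{A^\eta})(\zeta_Nw)$ tends to $0$ in $L^\infty([0,1];L^2)$ as $N\to\infty$. Also $\zeta_Nw(0)\to w(0)$ in $H^1_{A^\eta}$. By Duhamel's formula we can fix $N=N(\eta)$ with the following property. If a smooth potential $A$, bounded with its derivatives, equals $A^\eta$ for $N^{-1}\leq r\leq N$, then $u=e^{it\lap_A}(\zeta_Nw(0))$ satisfies
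\[
\sup_{[0,1]}\norm{u(t)-w(t)}_2\leq\tfrac1{10},\qquad\norm{\nabla_Au(0)}_2^2\leq2(\nu+1).
\]
By \eqref{tube}, the left side of \eqref{im} with $T=1$ is $\gtrsim\eta^{-1}$. The right side is at most $C\norm{u(0)}_2^3\norm{\nabla_Au(0)}_2\lesssim C\eta^{-1/2}$. Hence $C\gtrsim\eta^{-1/2}$. Both \eqref{im} and $A^\eta$ are invariant under scaling, so the same conclusion holds if $A=A^\eta$ on any annulus $R/N\leq r\leq RN$.

\subsubsection{Gluing}
Take $\eta_j\to0$ and set
\[
A=\sum_j\beta_j(\log|x|)\,A^{\eta_j}.
\]
Here $0\leq\beta_j\leq1$ are smooth functions with disjoint compact supports, and $\beta_j=1$ on an interval of length $2\log N(\eta_j)$. On the $j$th support, $|x|B_\tau=\beta_j'A^{\eta_j}$. Consequently
\[
|x|^2|B_\tau|\leq\sup_jC_j\norm{\beta_j'}_\infty,\qquad\int_0^\infty r^3\sup_{|x|=r}|B_\tau|^2dr\leq\sum_jC_j^2\norm{\beta_j'}_2^2,
\]
where $C_j=\sup|x||A^{\eta_j}|$. Both are at most $\delta$ if the $\beta_j$ vary slowly enough.

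Having fixed the shape of each $\beta_j$, we have $|\nabla^kA|\leq C_{j,k}|x|^{-1-k}$ on its support, with constants unchanged when $\beta_j$ is translated. Translate $\beta_j$ so far to the right that, on its support, $|x|^2|dA|\leq\min(\omega(|x|),|x|)$ and $|\nabla^kA|\leq1$ for $k\leq j$. Then $A$ has all the properties in (a). A constant in \eqref{im} would satisfy $C\gtrsim\eta_j^{-1/2}$ for every $j$, which is impossible.

\subsection{The constant}
Let $h_0$ be smooth, equal to $\frac{n-2}2$ on $(-\infty,0]$ and to $-2$ on $[1,\infty)$. Put $h(\sigma)=h_0(\epsilon\sigma)$. Define a radial function $\psi>0$ by
\[
\frac{r\psi'(r)}{\psi(r)}=h(\log r)-\frac{n-2}2,\qquad\psi=1\ \text{ for }r\leq1,
\]
and let $A_0=\lap\psi/\psi$. Then $r^2A_0=h'+h^2-\frac14(n-2)^2$. So $A_0$ vanishes near the origin, is a multiple of $r^{-2}$ near infinity, and satisfies
\[
2r^3\pd_rA_0=(n-2)^2-4h^2+O(\epsilon)\leq(n-2)^2+\delta
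\]
for small $\epsilon$. We have $H\geq0$, since its form is $\int\psi^2|\nabla(v/\psi)|^2$. Near infinity $\psi$ is a multiple of $r^{-(n+2)/2}$, so $\psi\in H^k$ for all $k$. Since $H\psi=0$, $u=\psi$ is a stationary solution, and \eqref{im} fails as $T\to\infty$. This proves (b). \qed

\section{Application to the Cubic Equation}\label{app}

We prove Theorem \ref{thm3}. Integrating $\pd_rA_0$ from infinity gives $-c|x|^{-2}\leq A_0\leq C|x|^{-2}$ with $c<\frac14$. By Hardy's inequality, the form of $H$ is equivalent to $\norm{\nabla_Av}_2^2$. So $H$ is a nonnegative self-adjoint operator with form domain $H^1_A=\cE$. Let $H^{-1}_A$ be the dual space.

\subsection{Global existence}
This is the usual compactness argument. The map $u\mapsto\min(|u|^2,k)u$ is Lipschitz on $L^2$. The equation with this nonlinearity therefore has a global solution $u_k\in C(\R;H^1_A)$ with data $u_0$, which conserves mass and energy \cite[Theorem 3.3.1]{Caz}. Thus $u_k$ is bounded in $L^\infty_tH^1_A\cap W^{1,\infty}_tH^{-1}_A$. A subsequence converges weakly in $H^1_A$ at each time, and hence strongly in $L^q_{loc}(\R^3\setminus\{0\})$ for $q<6$. The limit belongs to $L^\infty_tH^1_A\cap W^{1,\infty}_tH^{-1}_A\subset C_tL^2$ and solves the cubic equation.

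\subsection{Scattering}
Let $u$ be any solution on $[0,\infty)$ which is bounded in $H^1_A$. By Theorem \ref{thm1}, $u\in L^4([0,\infty)\times\R^3)$. The same theorem with $g=0$ gives
\[
\norm{e^{-itH}v}_{L^4([0,\infty)\times\R^3)}\lesssim\norm v_{H^1_A}.
\]
The equation holds in $H^{-1}_A$ by the density of test functions, so Duhamel's formula is valid. For $t_1<t_2$ and $v\in H^1_A$ it yields
\begin{align*}
\big|\langle e^{it_2H}u(t_2)-e^{it_1H}u(t_1),v\rangle\big|&\leq\int_{t_1}^{t_2}\!\!\int|u|^3|e^{-itH}v|\,dx\,dt\\
&\lesssim\norm u^3_{L^4([t_1,\infty)\times\R^3)}\norm v_{H^1_A}.
\end{align*}
Hence $e^{itH}u(t)$ converges in $H^{-1}_A$. It is bounded in $H^1_A$, so its limit $u_+$ lies in $H^1_A$. Interpolation by the spectral theorem gives convergence in the norm $\norm{(1+H)^{s/2}\,\cdot\,}_2$ for every $s<1$. \qed

\end{document}
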